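# Exponential clustering and analyticity of the pressure for continuum Fermi and Bose gases in a tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum particles confined to an infinite tube of bounded cross-section are expected to have no phase transition at positive temperature. For spin chains this is a theorem of Araki. In the continuum the local energy is unbounded, and for fermions or in a magnetic field the path integral is not positive. We treat Fermi and Bose gases in any dimension, with spin, periodic external fields and a bounded, superstable pair potential of finite range. At every positive temperature and every chemical potential, the Gibbs states converge exponentially fast to a limit whose correlations decay exponentially. Furthermore, the pressure is real analytic in the chemical potential. No smallness of the density or of the interaction is required.

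## 1 Introduction

A gas in a long container $\Lambda$ is described in equilibrium by the Gibbs state
$$
\omega_\Lambda(A)=Z_\Lambda^{-1}\operatorname{Tr}\big(e^{-\beta H_\Lambda}A\big),\qquad Z_\Lambda=\operatorname{Tr}e^{-\beta H_\Lambda}.
$$
Suppose that $\Lambda$ grows in one direction only, as it does for electrons in a wire or atoms in a waveguide. Landau's argument [11] then predicts that there is no long range order. A wall between two phases costs a bounded amount of free energy, and can be placed anywhere. More precisely, one expects a limit state $\omega$ with
$$
|\omega(A\,\tau_nB)-\omega(A)\omega(B)|\le Ce^{-\eta |n|},\tag{1}
$$
where $\tau_n$ is the translation along the container. One also expects the pressure to be analytic.

For classical particles with hard cores, the absence of a transition goes back to van Hove [16]. Araki [1] proved (1) and analyticity for quantum spin chains with interactions of finite range, and hence for lattice fermions.

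Less is known about quantum particles in the continuum. Ginibre's expansion [6] applies in every dimension, but only at small activity. Suhov [15] constructed limit states on the line, for fermions and for bosons with a strongly repulsive core. Jansen and Jung [9] analysed the one-dimensional jellium with a positive transfer operator for non-colliding paths. Symmetry arguments exclude condensation [4] and bound certain correlations on the lattice [10], but they do not control density correlations. Infinite volume path measures for bosons at arbitrary activity are constructed in [3]. As far as we know, neither (1) nor analyticity has been proved for a continuum gas in a tube at arbitrary density and coupling.

There are two obstacles. Araki's method needs bounded local energies. Perron–Frobenius methods need positive weights, and these are lost once fermions can pass each other or a magnetic field is present.

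Our assumptions, stated precisely in Section 3, are that

1. the tube and the external fields are periodic along the axis;
2. the pair potential is bounded, superstable and of finite range.

Under these assumptions we show, for both statistics, that

1. $\omega_\Lambda$ converges exponentially fast to a state satisfying (1) (Theorem 3.2);
2. the pressure is real analytic in the chemical potential (Theorem 3.4).

The proof has two parts. In the first, we cut the path integral into irreducible pieces, as is done in Ornstein–Zernike theory [5]. We allow a bounded number of paths to cross each cut. This makes long pieces so costly that their weights decay even in absolute value, so the signs do no harm. Fredholm theory then shows that every correlation function is a finite sum of undamped oscillations plus an exponentially small remainder.

In the second part, we exclude the oscillations by returning to the Hilbert space, where the Gibbs state is positive. An oscillation would make two distant averages agree, whereas a wall makes them independent at bounded cost. This is a form of Landau's argument, and is related to the uniqueness proof in [2].

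Section 2 defines the model and Section 3 states the results. The transfer operators are constructed in Section 4. Sections 5 and 6 contain the proofs of the two theorems.

## 2 Quantum gases in a tube

Let $d\ge1$, and write $x^1$ for the first coordinate of $x\in\mathbb R^d$, which we call the axial coordinate. The tube is an open set $\Omega\subset\mathbb R^d$. A *box* is a set $\Lambda=\{x\in\Omega: j<x^1<j'\}$ with integers $j<j'$, and its length is $j'-j$.

Particles carry a spin in a finite set $\Sigma$. We put $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions. On the corresponding Fock space over $L^2(\Lambda\times\Sigma)$, let
$$
H_\Lambda=\sum_k\Big[\big(-\mathrm i\nabla_k-\alpha(x_k)\big)^2+U(x_k,\sigma_k)-\mu\Big]+\sum_{k<l}v(x_k-x_l),
$$
with Dirichlet boundary conditions. We fix $\beta>0$ and $\mu\in\mathbb R$. The number of particles in a box $J$ is denoted by $N_J$.

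**Definition 2.1.** A *local observable* is an operator
$$
A=a^*(f_1)\cdots a^*(f_k)\;\Phi\;a(h_1)\cdots a(h_l),\qquad k,l\ge0,
$$
together with a box $J$, called its *block*. The $f_i$ and $h_i$ are bounded functions supported in $J\times\Sigma$. The operator $\Phi$ multiplies by a measurable function of the configuration in $J$, and $|\Phi|\le Ce^{N_J}$.

By the *size* of $A$ we mean the length of $J$, the numbers $k,l$, and upper bounds for $|f_i|$, $|h_i|$ and $|\Phi|e^{-N_J}$.

The adjoint of a local observable is a local observable. Observables with disjoint blocks commute or anticommute, and their product is again a local observable up to sign. Replacing $\Phi$ by $\Phi\,\mathbf 1\{N_J\le n\}$ gives a bounded operator without increasing the size.

Taking $\Phi=1$ gives the matrix elements of all reduced density matrices. We write $\tau_n$ for the translation by $n$ along the axis.

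## 3 Assumptions and statement of main results

**Assumption 3.1.**

1. $\Omega$ is nonempty, invariant under $\tau_1$, and has bounded projection onto the last $d-1$ coordinates.
2. $U$ is bounded, measurable and real, $\alpha:\mathbb R^d\to\mathbb R^d$ is $C^1$, and both are invariant under $\tau_1$.
3. $v$ is bounded, measurable, real and even. It vanishes for $|x|\ge R$, where $R$ is a positive integer.
4. $v$ is superstable: there are $b_1>0$ and $b_2\ge0$ such that any $N$ points in a box of length $\ell$ satisfy
$$
\sum_{k<l}v(x_k-x_l)\ge b_1N^2/\ell-b_2N .
$$

Item 4 holds if $v$ is the sum of a stable potential and a nonnegative potential that is bounded away from zero near the origin [12]. Thus $v$ may have an attractive part. Item 2 allows a uniform magnetic field in any direction.

**Theorem 3.2.** *Under Assumption 3.1, for either statistics and all $\beta>0$, $\mu\in\mathbb R$, there is $\eta>0$ with the following properties.*

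1. *For every local observable $A$ there is a number $\omega(A)=\omega(\tau_1A)$ such that*
$$
|\omega_\Lambda(A)-\omega(A)|\le C_Ae^{-\eta g}
$$
*whenever the block of $A$ lies in $\Lambda$ at distance at least $g$ from both ends.*
2. *For all local observables $A,B$ there is a constant $C$ such that (1) holds whenever the blocks of $A$ and $\tau_nB$ are disjoint.*

**Corollary 3.3.**

1. *The one-particle density matrix, the pairing correlations, and the truncated density and spin correlations of $\omega$ decay exponentially, when tested against bounded functions of bounded support.*
2. *If $\Omega$, $U$ and $\alpha$ are invariant under all axial translations, then so are the reduced density matrices of $\omega$.*

Write $Z_L$ for the partition function of a box of length $L$.

**Theorem 3.4.** *Under Assumption 3.1, for either statistics and every $\beta>0$, the pressure $p(\mu)=\lim_{L\to\infty}L^{-1}\log Z_L$ exists and is real analytic on $\mathbb R$.*

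**Remark 3.5.** The proof gives no explicit value of $\eta$. It concerns limits of Dirichlet Gibbs states, and does not classify KMS states. Potentials of infinite range are not covered.

## 4 Diagrams and transfer operators

We consider local observables $A_1,\dots,A_r$, with $r\ge0$, translated so that their blocks are disjoint and lie in $\Lambda$ from left to right. The blocks and the two ends of $\Lambda$ are separated by *gaps* of integer lengths $g_0,\dots,g_r\ge0$. We study
$$
\operatorname{Tr}\big(e^{-\beta H_\Lambda}A_1\cdots A_r\big)\tag{2}
$$
as a function of these lengths. In this section, constants depend on the observables only through their number and their sizes.

### 4.1 The path integral

We evaluate wave functions with their arguments in increasing axial order. This identifies Fock space with the $L^2$ space of finite subsets $\xi\subset\Lambda\times\Sigma$, for the measure $d\xi=\sum_n\frac1{n!}dx_1\cdots dx_n$. Here and below, $dx$ includes the sum over the spin. In this representation
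$$
(a(h)\Psi)(\xi)=\int\overline{h(y)}\,\varepsilon^{n(\xi,y)}\,\Psi(\xi\cup\{y\})\,dy,\tag{3}
$$
where $n(\xi,y)$ is the number of points of $\xi$ to the left of $y$.

A *bridge* is a continuous path $\gamma:[0,\beta]\to\Omega$ with a spin label. We write $|\gamma|$ for the length of its projection onto the axis. Let $W_{xy}$ be the unnormalised Wiener measure, with generator $\Delta$, on bridges from $x$ to $y$. It is zero if the spins differ.

We use the Feynman–Kac–Itô formula [6, 13]. It gives the kernel of $e^{-\beta H_\Lambda}$ between two configurations as a sum over the bijections between them, with matched points joined by bridges in $\Lambda$. The integrand is
$$
\prod_\gamma\phi(\gamma)\prod_{\{\gamma,\gamma'\}}\psi(\gamma,\gamma'),\tag{4}
$$
where
$$
\phi(\gamma)=\vartheta(\gamma)\,e^{\beta\mu-\int_0^\beta U(\gamma(t))dt},\qquad
\psi(\gamma,\gamma')=\varepsilon^{\iota(\gamma,\gamma')}\,e^{-\int_0^\beta v(\gamma(t)-\gamma'(t))dt}.
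$$
The magnetic phase $\vartheta$ has modulus one. The exponent $\iota$ is one if the axial order of the two bridges at time $\beta$ differs from that at time $0$, and zero otherwise. We have used that the sign of a permutation is the parity of its number of inversions.

The fermionic sign has thus become a local pair factor:
$$
\psi(\gamma,\gamma')=1\quad\text{if the axial projections of }\gamma,\gamma'\text{ are at distance at least }R.\tag{5}
$$

A *diagram* is a finite directed graph whose vertices are points of $\Omega\times\Sigma$ and whose edges are bridges. To integrate over diagrams, we integrate over the vertices, sum over the edge sets, and integrate each edge against $W$.

By (3) and (4), the trace (2) is an integral over diagrams in $\Lambda$ with two kinds of vertices.

- *Ordinary* vertices form a set $\xi$, integrated against $d\xi$. Each has one incoming and one outgoing edge.
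- There is one *marked* vertex for each field operator. It has a single edge, and is integrated against the corresponding test function.

The weight is the product of (4), the factors $\Phi_i(\xi)$, and the signs arising from (3). Each ordinary vertex contributes $\varepsilon$ raised to the number of marked vertices on its right. In gap $i$ this is a fixed sign $\varsigma_i$. The remaining signs depend only on the order of the marked vertices within each block.

For use in Section 6, we allow a further factor $e^s$ at each ordinary vertex, with $s\in\mathbb C$ and $|s|<1$. For $r=0$ this inserts $e^{sN_\Lambda}$ in the trace. Unless it is mentioned, $s=0$.

### 4.2 Good planes and pieces

Let $K$ be a large integer, to be fixed in Lemma 4.2, and put $D=2K+4R$. In a gap of length $g\ge D$ we place $n=\lfloor g/D\rfloor-1$ planes perpendicular to the axis, at distances $D,2D,\dots,nD$ from its left end. Shorter gaps receive none. Every plane is at distance at least $D$ from the other planes, from the blocks, and from the ends.

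The *state* of a diagram at a plane consists of the bridges that come within distance $R$ of the plane, together with their endpoints. The plane is *good* if its state has at most $K^2$ bridges and each satisfies $|\gamma|\le K$. Otherwise it is *bad*.

A vertex of a state is *open* if only one of its two edges belongs to the state. An open vertex is at distance more than $R$ from the plane, and its missing edge lies on the same side.

Let $\mathcal S$ be the set of diagrams with these properties of a good state, for the plane $x^1=0$. It includes the empty diagram. Its measure is finite, because its elements have boundedly many vertices, all in a bounded set. By periodicity we use $\mathcal S$ at every plane.

The good planes divide $\Lambda$ into intervals. The vertices and bridges in one interval that belong to no good state form a *piece*. A piece supplies the missing edges at the open vertices that face it, and all planes in its interior are bad. We assign to a piece:

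- the factors of its own vertices and bridges, including those of any blocks it contains;
- the pair factors between its bridges and the bounding states;
- the internal factors of the state on its right, if there is one.

**Lemma 4.1.** *The integral over diagrams with a prescribed set of good planes equals the integral, over one element of $\mathcal S$ for each of these planes, of the product of the integrals over the pieces.*

*Proof.* A good state lies within distance $K+R$ of its plane. Distinct good states are therefore at distance at least $2R$ from each other, and they do not affect the status of any other plane. Thus a diagram is the same thing as a list of states and compatible pieces. The measure $d\xi$ factorises when the vertex set is split into disjoint parts. By (5), every pair factor that has not been assigned equals one. ∎

**Lemma 4.2.** *The integer $K$ can be chosen, independently of the observables, so that the following holds. For any bounding states, the integral of the absolute weight over pieces containing $m$ planes is at most $Ce^{-m}$, uniformly for $|s|<1$.*

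*Proof.* Consider a piece of length $\ell$, and let $N$ be its number of bridges. We first show that, for some $\lambda\in(0,1]$,
$$
\int|\mathrm{weight}|\;e^{N+\lambda\sum_\gamma|\gamma|^2}\le Ce^{C_0\ell},\tag{6}
$$
where $\lambda$ and $C_0$ depend neither on $K$ nor on the observables.

The range of a Brownian bridge has Gaussian tails. Hence, for small $\lambda$,
$$
\widetilde W(x,y):=\int e^{\lambda|\gamma|^2}dW_{xy}\le C'e^{-|x-y|^2/8\beta}.
$$
Let $C_1$ bound both $\widetilde W(x,y)$ and $\int\widetilde W(x,y)\,dy$.

By superstability, for every $\theta>0$, the energy of $N'$ points in a box of length $\ell'$ is at least $\theta N'-C_\theta\ell'$. We apply this at each time to the piece together with its bounding states, with $\ell'=\ell+D$. The energy within those states is bounded in terms of $K$. The factors $\Phi_i$ and $e^s$ contribute at most $Ce^{2N}$. Choosing $\theta$ large, independently of $K$, we obtain
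$$
|\mathrm{weight}|\,e^{N}\le Ce^{\beta C_\theta\ell}\,(2C_1)^{-N}.
$$

The edges of a piece form cycles, and chains whose endpoints are open or marked vertices. The number of chains is bounded, and so is the number of ways of pairing their endpoints. With the kernel $\widetilde W/2C_1$, each chain contributes at most $\sum_{j\ge1}2^{-j}=1$. The cycles together contribute at most
$$
\exp\Big(V\sum_{j\ge1}2^{-j}/j\Big),
$$
where $V$ is $|\Sigma|$ times the volume of the interval, and so is at most a fixed multiple of $\ell$. This proves (6).

Next we count the bad planes. A bridge with $|\gamma|\le K$ belongs to the state of at most one plane. A bridge with $|\gamma|>K$ belongs to the states of at most
$$
\frac{|\gamma|+2R}{D}+1\le \frac{2|\gamma|^2}{K^2}
$$
planes. Therefore $K^2m\le N+2\sum|\gamma|^2$, which gives
$$
N+\lambda\sum|\gamma|^2\ge\lambda K^2m/2 .
$$
Since $\ell\le mD+C$, the integral to be bounded is at most $C\exp\big((C_0D-\lambda K^2/2)m\big)$. As $D$ is linear in $K$, we can choose $K$ with $\lambda K^2/2\ge C_0D+1$. ∎

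The proof of (6) did not use that the planes are bad. Applied to the whole box, it shows that the diagram integrals converge absolutely and that $Z_L\le Ce^{C_0L}$.

### 4.3 Generating functions

Let $T_n^\varsigma$ be the operator on $L^2(\mathcal S)$ whose kernel is the integral over pieces between two good planes at distance $nD$, in a gap with sign $\varsigma$. Its kernel is bounded by $Ce^{-n}$, and $\mathcal S$ has finite measure. Hence
$$
T^\varsigma(z)=\sum_{n\ge1}z^nT_n^\varsigma
$$
is analytic for $|z|<e$, with values in the Hilbert–Schmidt operators.

We use the regularised determinant $\det_2$. Both $\det_2(I-T)$ and $\det_2(I-T)\,(I-T)^{-1}$ are entire functions of a Hilbert–Schmidt operator $T$, bounded on bounded sets [14, Ch. 9]. Put
$$
\mathcal D(z)=\prod_{\varsigma=\pm1}{\det}_2\big(I-T^\varsigma(z)\big),\qquad\text{so that }\mathcal D(0)=1.
$$

Hold fixed the lengths of the gaps shorter than $D$, and the residues modulo $D$ of the others. There are finitely many such choices. Then (2) is a function of the numbers $n_i\ge0$ of planes in the longer gaps. Let $F(z)$ be its generating function, with one variable $z_i$ for each such gap.

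**Proposition 4.3.** *The function $F(z)\prod_i\mathcal D(z_i)$ extends analytically to the polydisc $|z_i|<e$. On compact subsets it is bounded in terms of the sizes of the observables. Both it and $\mathcal D$ are jointly analytic in $z$ and in $|s|<1$.*

*Proof.* We sort the diagrams according to the set of gaps that contain a good plane, and apply Lemma 4.1. In such a gap, the pieces between the first and the last good plane sum to $(I-T^{\varsigma_i}(z_i))^{-1}$.

All other pieces contain a block or an end of $\Lambda$. By Lemma 4.2, their generating functions are bounded kernels, functions or scalars, analytic for $|z_i|<e$. Thus $F$ is a finite sum of products of these analytic factors, with at most one resolvent for each gap. Multiplication by $\mathcal D(z_i)$ removes the poles of that resolvent. ∎

### 4.4 Asymptotics in the gap lengths

We now use that the Gibbs state is positive. Let $\Lambda_1,\Lambda_2\subset\Lambda$ be boxes at distance at least $R$. The Gibbs state $\omega_{12}$ of $\Lambda_1\cup\Lambda_2$ is the product of $\omega_{\Lambda_1}$ and $\omega_{\Lambda_2}$. We regard it as a state on the Fock space of $\Lambda$.

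**Lemma 4.4.** *We have $Z_\Lambda\ge Z_{\Lambda_1}Z_{\Lambda_2}$. For every bounded operator $Y\ge0$ and every $t>0$,*
$$
\omega_{12}(Y)\le\frac1t\log\frac{Z_\Lambda}{Z_{\Lambda_1}Z_{\Lambda_2}}+e^{t\|Y\|}\,\omega_\Lambda(Y).
$$

*Proof.* Let $\Psi_k$ be an orthonormal eigenbasis of $H_{\Lambda_1\cup\Lambda_2}$, with eigenvalues $E_k$. These vectors lie in the form domain of $H_\Lambda$, and have energy $E_k$ there too. The inequalities of Golden–Thompson [7], Peierls [12] and Jensen give, in this order,
$$
\operatorname{Tr}\big(e^{-\beta H_\Lambda}e^{tY}\big)\ge\operatorname{Tr}e^{-\beta H_\Lambda+tY}\ge\sum_ke^{-\beta E_k+t\langle\Psi_k,Y\Psi_k\rangle}\ge Z_{\Lambda_1}Z_{\Lambda_2}\,e^{t\omega_{12}(Y)}.
$$
The case $Y=0$ is the first claim. The second follows from $e^{tY}\le1+te^{t\|Y\|}Y$. ∎

In particular $Z_{L+L'+R}\ge Z_LZ_{L'}$. Moreover $Z_L\ge1$, and $Z_L$ is nondecreasing by the same argument. By Fekete's lemma, the pressure $p$ exists and
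$$
0\le p<\infty,\qquad Z_L\le e^{p(L+R)}.\tag{7}
$$
Let $u(g_0,\dots,g_r)$ be the trace (2) multiplied by $e^{-pL}$, where $L$ is the length of $\Lambda$.

**Proposition 4.5.** *There are $\eta>0$ and a finite subset $\mathcal Z$ of the unit circle, both independent of the observables, with the following property. If $A_1,\dots,A_r$ are bounded operators and $I\subset\{0,\dots,r\}$, then*
$$
u(g_0,\dots,g_r)=\sum_{\zeta\in\mathcal Z^I}c_\zeta\prod_{i\in I}\zeta_i^{g_i}+O\Big(\sum_{i\in I}e^{-\eta g_i}\Big).\tag{8}
$$
*The coefficients $c_\zeta$ depend only on the gaps outside $I$, and are $O(1)$. The implied constants depend on the sizes of the observables, but not on their operator norms or on the gaps.*

*Proof.* Fix the short gaps and the residues as before. Up to a bounded factor, the generating function of $u$ is $\hat F(z)=F(e^{-pD}z)$. Put $\hat{\mathcal D}(z)=\mathcal D(e^{-pD}z)$. Since $p\ge0$, the function $G=\hat F\prod_i\hat{\mathcal D}(z_i)$ is analytic for $|z_i|<e$.

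By (7), $u$ is bounded, at this stage in terms of operator norms. Hence $|\hat F(z)|\le C''\prod(1-|z_i|)^{-1}$ on the unit polydisc. Let $z_*$ be a zero of $\hat{\mathcal D}$ of order $k$.

- If $|z_*|<1$, then $G$ vanishes to order $k$ on $\{z_i=z_*\}$.
- If $|z_*|=1$, a radial approach shows that $G$ vanishes there to order at least $k-1$.

These statements hold first when the other variables are in the unit disc, and then everywhere by the identity theorem.

Choose $\rho\in(1,e)$ such that $\hat{\mathcal D}$ has no zeros in $1<|z|\le\rho$. Let $\mathcal D_1(z)=\prod(1-z/z_*)$, the product being over the distinct zeros on the unit circle. It follows that
$$
G_1=\hat F\prod_i\mathcal D_1(z_i)
$$
is analytic near the closed polydisc of radius $\rho$. On the torus $|z_i|=\rho$ we have $|G_1|\le C|G|$. By the maximum principle, $G_1$ is therefore bounded in terms of the sizes alone.

For a function $f$ analytic near $|z|\le\rho$, the residue theorem shows that the $n$th Taylor coefficient of $f/\mathcal D_1$ equals
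$$
\sum_{z_*}b_{z_*}f(z_*)\,z_*^{-n}+O\big(\rho^{-n}\sup|f|\big),
$$
with fixed constants $b_{z_*}$. In particular it is $O(\sup|f|)$. We apply the expansion in the variables belonging to $I$, and the bound in the others.

This gives (8) on each residue class, with $\eta=D^{-1}\log\rho$. The classes are combined by letting $\mathcal Z$ consist of all $D$th roots of the numbers $z_*^{-1}$. The case $I=\emptyset$ shows that $u=O(1)$. This also makes (8) trivial when a gap in $I$ is shorter than $D$. ∎

**Corollary 4.6.** *There is $c>0$ such that $c\le e^{-pL}Z_L\le c^{-1}$ for all $L$.*

*Proof.* By (8) with $r=0$, we have $e^{-pL}Z_L=P(L)+O(e^{-\eta L})$ for a trigonometric polynomial $P$. By the definition of $p$, this polynomial is not zero. Hence the mean of $|P|^2$ over any sufficiently long interval is bounded below. So $e^{-pL}Z_L$ is bounded below on a set of integers with bounded gaps. Monotonicity of $Z_L$ extends the bound to all $L$. The upper bound is (7). ∎

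## 5 Proofs of Theorem 3.2 and Corollary 3.3

Fix a bounded local observable $A$ and a number $\zeta$ of modulus one. For a finite interval $I\subset\mathbb Z$, put
$$
X_I=\frac1{|I|}\sum_{j\in I}\zeta^j\,\tau_jA .
$$
We call $(\Lambda,I)$ *admissible* if $\Lambda$ contains the blocks of all these translates. We write $|X|^2=X^*X$.

The first lemma says that two averages in the same box nearly agree.

**Lemma 5.1.** *Let $(\Lambda,I)$ and $(\Lambda,I')$ be admissible, where $I$ and $I'$ are disjoint and have at least $m$ elements. Then $\omega_\Lambda(|X_I-X_{I'}|^2)\le C/m$, where $C$ depends on $A$ and $\zeta$ but not on $\Lambda,I,I'$.*

*Proof.* Consider $\zeta^{j-i}\,\omega_\Lambda(\tau_iA^*\,\tau_jA)$. By Proposition 4.5 and Corollary 4.6, it is approximated by a trigonometric polynomial $P_+(i,j)$ for $i<j$, and by another one, $P_-(i,j)$, for $i>j$. Their coefficients are bounded and their frequencies lie in a fixed finite set.

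The error is exponentially small in the distance between the two blocks and in their distances from the ends. Overlapping blocks contribute bounded terms. The average of all these errors over $I\times I$, $I'\times I'$ or $I\times I'$ is $O(1/m)$.

Let $c_\pm$ be the constant terms of $P_\pm$. Every other monomial contributes $O(1/m)$ to the average, also when it is restricted to one side of the diagonal. To see this, sum first over a variable in which its frequency is nontrivial.

Taking $I$ to the left of $I'$, we find, up to errors $O(1/m)$,
$$
\omega_\Lambda(X_I^*X_I)=\omega_\Lambda(X_{I'}^*X_{I'})=\frac{c_++c_-}2,\qquad
\omega_\Lambda(X_I^*X_{I'})=c_+,\qquad \omega_\Lambda(X_{I'}^*X_I)=c_- .
$$
These terms cancel in $\omega_\Lambda(|X_I-X_{I'}|^2)$. ∎

Inserting a wall now shows that the averages are nearly deterministic.

**Lemma 5.2.** *There is a number $\omega(A)$ such that, uniformly over admissible pairs,*
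$$
\omega_\Lambda\big(|X_I-\mathbf 1_{\{\zeta=1\}}\,\omega(A)|^2\big)\to0\qquad\text{as }|I|\to\infty .
$$

*Proof.* Take two admissible pairs $(\Lambda_1,I_1)$ and $(\Lambda_2,I_2)$ with $|I_1|,|I_2|\ge m$. For $i=1,2$, put
$$
e_i=\omega_{\Lambda_i}(X_{I_i}),\qquad V_i=\omega_{\Lambda_i}(|X_{I_i}-e_i|^2).
$$
Translate the second pair by an integer $k$, so that its box lies to the right of $\Lambda_1$ at distance $R$ or $R+1$. This multiplies $e_2$ by $\zeta^k$ and leaves $V_2$ unchanged.

Let $\Lambda$ be the smallest box containing both boxes, and let $Y=|X_{I_1}-X_{I_2+k}|^2$. Then $\|Y\|\le4\|A\|^2$, and $\omega_\Lambda(Y)\le C/m$ by Lemma 5.1. By Corollary 4.6, the ratio of partition functions in Lemma 4.4 is bounded. Since $\omega_{12}$ is a product of states that conserve the particle number, that lemma gives
$$
V_1+V_2+|e_1-\zeta^ke_2|^2=\omega_{12}(Y)\le\frac Ct+\frac{Ce^{4t\|A\|^2}}m .
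$$
Letting $m\to\infty$ and then $t\to\infty$, we see that the left side tends to zero uniformly.

If $\zeta=1$, the means therefore converge to a common limit, which we call $\omega(A)$. If $\zeta\ne1$, we compare the two consecutive values of $k$. This shows that $(1-\zeta)e_2\to0$. ∎

By construction $\omega(\tau_1A)=\omega(A)$. The next statement is stronger than Theorem 3.2, and will be needed in this form in Section 6.

**Proposition 5.3.** *Let $A_1,\dots,A_r$ be local observables, not necessarily bounded, placed as in Section 4. Write their product as $BAB'$, where $A$ is the product of one or more consecutive factors. Let $g$ and $g'$ be the gaps immediately to the left and right of $A$. Then*
$$
|\omega_\Lambda(BAB')-\omega(A)\,\omega_\Lambda(BB')|\le C\big(e^{-\eta g}+e^{-\eta g'}\big).\tag{9}
$$
*The constant depends only on the number and sizes of the $A_i$. For unbounded $A$, the number $\omega(A)$ is the limit of the values for the truncated observables.*

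*Proof.* Assume first that all the $A_i$ are bounded. Proposition 4.5 and Corollary 4.6 show that the expectations in (9) are $O(1)$, and hence so is $\omega(A)$.

Apply (8) to $BAB'$ in the gaps $g,g'$. Apply it also to $BB'$, in the single gap left by removing $A$. This gives
$$
e^{-pL}Z_L\big[\omega_\Lambda(BAB')-\omega(A)\omega_\Lambda(BB')\big]
=\sum_\zeta\pi_\zeta(g+g')\,\zeta^{-g}+O\big(e^{-\eta g}+e^{-\eta g'}\big).\tag{10}
$$
The sum is finite and the error is uniform in all other gaps. Each $\pi_\zeta$ is a trigonometric polynomial whose coefficients depend on those other gaps. It suffices to show that every $\pi_\zeta$ vanishes.

Fix the other gaps and fix $g+g'=n$, so that only $A$ moves as $g$ varies. Multiply (10) by $\zeta^g$ and average over $0\le g\le n$. The right side becomes $\pi_\zeta(n)+O(1/n)$.

On the left, we move $A$ past $B'$. This can produce a sign only if $A$ is an odd fermionic operator, and then $\omega(A)=0$. The Cauchy–Schwarz inequality and Lemma 5.2 now show that the average tends to zero as $n\to\infty$. A trigonometric polynomial that tends to zero vanishes identically. This proves (9) for bounded observables.

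In general, replace each $\Phi_i$ by $\Phi_i\mathbf 1\{N_{J_i}\le k\}$, and denote the resulting version of $A$ by $A^{(k)}$. The constant in (9) does not depend on $k$. For fixed $\Lambda$, all expectations converge as $k\to\infty$, by dominated convergence in the diagram integral.

The case $B=B'=1$ of (9) shows that $\omega_\Lambda(A^{(k)})\to\omega(A^{(k)})$ uniformly in $k$ as the ends recede. Hence $\omega(A^{(k)})$ converges, and (9) passes to the limit. ∎

*Proof of Theorem 3.2.* Item 1 is (9) with $r=1$. For item 2, apply (9) with $r=2$, taking the translated observable as the middle factor. Then let both ends of $\Lambda$ recede and use item 1. ∎

*Proof of Corollary 3.3.* The functional $\omega$ vanishes on observables that change the particle number, since every $\omega_\Lambda$ does. Item 1 follows by applying (1) to field operators, to products of two field operators, and to particle numbers and spin densities.

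For item 2, a change of scale shows that Theorem 3.2 also holds with period $1/k$. The limit is the same, because boxes with integer ends are among those allowed. So $\omega$ is invariant under rational translations.

All moments of $N_J$ are finite under $\omega$. The expectation of a product of field operators is therefore continuous in the $L^2$ norms of test functions supported in a fixed block. Invariance under all translations follows. ∎

## 6 Proof of Theorem 3.4

We fix $\mu$ and prove analyticity near this value. We first identify a formal Taylor series for the pressure. We then use Proposition 4.3 to show that it converges and represents the pressure.

**Lemma 6.1.** *For every $k\ge1$ there is a real number $q_k$ such that the $k$th cumulant of $N_\Lambda$ under $\omega_\Lambda$ equals $q_kL+O_k(1)$.*

*Proof.* Write $N_\Lambda=\sum_jN_j$, where $N_j$ counts the particles in the $j$th box of length one. Let $\kappa_\Lambda(j_1,\dots,j_k)$ be the joint cumulant of $N_{j_1},\dots,N_{j_k}$, and let $\kappa$ be its limit under $\omega$.

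The indices, put in order, and the two ends of $\Lambda$ determine $k+1$ spacings. Let $h$ be the second largest, and let $S$ be the group of variables between the two largest spacings.

We apply Proposition 5.3 to products of powers of the $N_j$. Up to an error $O(e^{-\eta h})$, all the joint moments involved are those of a law in which $S$ has distribution $\omega$ and is independent of the other variables. There are two cases.

- If $S$ contains all the variables, then $\kappa_\Lambda=\kappa+O(e^{-\eta h})$.
- Otherwise $\kappa_\Lambda=O(e^{-\eta h})$.

Letting the ends recede in the second case shows that $\kappa$ is exponentially small in the largest spacing between indices. When $S$ does not contain all the variables, that spacing is at least $h$. In both cases, therefore,
$$
\kappa_\Lambda-\kappa=O(e^{-\eta h}).
$$

The number of index tuples with a given $h$ is $O((h+1)^k)$, uniformly in $L$. So the sums of $\kappa_\Lambda$ and of $\kappa$ over the box differ by $O(1)$. Since $\kappa$ is translation invariant and decays exponentially, its sum is $q_kL+O(1)$, where $q_k=\sum_{j_2,\dots,j_k}\kappa(0,j_2,\dots,j_k)$. ∎

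*Proof of Theorem 3.4.* Define the formal series $q(s)=\sum_{k\ge1}q_ks^k/k!$. For a box of length $L=(n+1)D$, put
$$
\hat Z_n(s)=e^{-pL}\operatorname{Tr}\big(e^{-\beta H_\Lambda}e^{sN_\Lambda}\big).
$$
By Lemma 6.1 and Corollary 4.6, each Taylor coefficient of $e^{-nDq(s)}\hat Z_n(s)$ is bounded in $n$.

*Step 1: a linear recurrence.* Apply Proposition 4.3 with $r=0$. Choose $\rho\in(1,e)$ such that $\hat{\mathcal D}$ has no zero on $|z|=\rho$ when $s=0$, and hence for all small $s$. Moving the contour in Cauchy's formula to this circle gives
$$
\hat Z_n(s)=y_n(s)+O(\rho^{-n})
$$
uniformly for small complex $s$. Here $y_n(s)$ is the contribution of the poles inside the circle, and is analytic in $s$.

The sequence $y_n$ satisfies a linear recurrence whose characteristic roots are the reciprocals of the zeros of $\hat{\mathcal D}$ inside the circle. The coefficients of this recurrence are analytic in $s$. By the Newton–Puiseux theorem, the field of convergent Puiseux series is algebraically closed [8]. Therefore
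$$
y_n(s)=\sum_iP_i(n,s)\,\lambda_i(s)^n .\tag{11}
$$
The $\lambda_i$ are distinct convergent Puiseux series with $\lambda_i(0)\ne0,\infty$. The $P_i$ are nonzero polynomials in $n$ with coefficients in that field.

*Step 2: the leading roots.* The Taylor coefficients of $e^{-nDq(s)}$ grow at most polynomially in $n$. By Cauchy's estimates, those of $\hat Z_n-y_n$ are $O(\rho^{-n})$. Hence each coefficient of $e^{-nDq(s)}y_n(s)$ is bounded in $n$.

Group the terms of (11) according to the value $\zeta=\lambda_i(0)$, and consider
$$
\sum_{i:\,\lambda_i(0)=\zeta}P_i(n,s)\,\big(\lambda_i(s)e^{-Dq(s)}\big)^n.\tag{12}
$$
The coefficient of any power of $s$ in (12) is $\zeta^n$ times a polynomial in $n$. Since the sum over $\zeta$ is bounded, this polynomial vanishes if $|\zeta|>1$, and is constant if $|\zeta|=1$. Accordingly, (12) is zero in the first case, and has the form $c_\zeta(s)\zeta^n$ in the second.

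Over the field of formal Puiseux series, the representation of a sequence as an exponential polynomial is unique. It follows that no root has $|\lambda_i(0)|>1$. Every root with $|\lambda_i(0)|=1$ satisfies
$$
\lambda_i(s)=\lambda_i(0)\,e^{Dq(s)},
$$
and its $P_i$ does not depend on $n$.

At least one such root exists. Otherwise $\hat Z_n(0)$ would tend to zero, contrary to Corollary 4.6. Since that root is a convergent series, $q$ converges near zero.

*Step 3: identification of the pressure.* For small real $s\ne0$, we now have
$$
\hat Z_n(s)=e^{nDq(s)}\sum_{|\zeta|=1}c_\zeta(s)\,\zeta^n+O_s(\theta^n).
$$
The number $\theta<1$ does not depend on $s$. The sum is finite and nonempty, and its coefficients are nonzero. Since $q(0)=0$, we have $e^{Dq(s)}>\theta$ for small $s$, and so
$$
\limsup_{n\to\infty}\frac1{nD}\log\hat Z_n(s)=q(s).
$$
The particle number commutes with $H_\Lambda$, so the left side equals $p(\mu+s/\beta)-p(\mu)$. Thus
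$$
p(\mu+s/\beta)=p(\mu)+q(s)
$$
for all small real $s$. As $\mu$ was arbitrary, $p$ is real analytic on $\mathbb R$. ∎
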